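\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\R{\mathbf{R}}
\newcommand\I{\mathbf{I}}
\newcommand\ii{\mathrm{i}}
\newcommand\D{\mathcal{D}}
\newcommand\N{\mathcal{N}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}
\title[An invariance principle for smoothed analysis]{An invariance principle for the smoothed analysis of singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
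Let $M$ be an arbitrary real square matrix, and let $N$ have independent entries with mean zero, variance one and uniformly integrable fourth powers. We show that $M$ has an explicit block, of size bounded independently of $M$ and of the dimension, outside which the noise can be replaced by gaussian noise with little effect on the law of any singular value of $M+N$. When the block is empty, the least singular value and the condition number are universal up to a factor $1+o(1)$. We also show that the least singular value obeys Edelman's law, at an explicit scale, as soon as the effective number of small singular values of $M$ tends to infinity, however slowly. Nothing is assumed about the norm of $M$ or the regularity of its spectrum.
\end{abstract}
\maketitle

\section{Introduction}

For a real $n\times n$ matrix $A$, we list the singular values in increasing order, $\sigma_1(A)\le\dots\le\sigma_n(A)$, and write
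$$\kappa(A):=\sigma_n(A)/\sigma_1(A)$$
for the condition number. Its logarithm is the number of digits that can be lost in solving $Ax=b$.

In the smoothed analysis of Spielman and Teng \cite{ST}, an arbitrary input $M$ is replaced by $M+N$, where $N$ is random. If $N$ is gaussian, rotation invariance makes the problem tractable. Digital noise is discrete, and Tao and Vu \cite{TV} therefore asked for an estimate of $\kappa(M+N)$ for fixed $M$ and general $N$. They found that the gaussian tail bounds can fail for Bernoulli noise. Thus some inputs are sensitive to the law of the noise, while others, such as $M=0$, are known not to be.

\vskip2mm
{\bf Question.} Given $M$, how does the distribution of $\sigma_1(M+N)$, or of $\kappa(M+N)$, depend on the law of the noise? What is this distribution?
\vskip2mm

We answer the first question for every $M$, and for every singular value. To any fixed accuracy, the law of the noise matters only on boundedly many entries, which can be read off from $M$. We answer the second whenever $M$ has many small singular values.

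We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ for $|X|\le CY$, and $X=\Theta(Y)$ for $X\ll Y\ll X$. The constants may depend on quantities declared to be fixed, but never on $n$ or $M$. Limits and $o(1)$ refer to a sequence of matrices $M$, whose sizes need not tend to infinity. \emph{With high probability} means with probability $1-o(1)$. The letter $G$ always denotes a matrix of independent standard real gaussians, $\I(\cdot)$ is an indicator, and $\N_A(t):=\#\{j:\sigma_j(A)\le t\}$.

\section{Previous results}

For $M=0$ the limit law is known. The gaussian case of the following theorem is due to Edelman \cite{Edel}, and the general case to Tao and Vu \cite{TVd}.

\begin{theorem}\label{thm:old}
If the entries of $N$ are real and iid, with mean zero, variance one and a sufficiently high finite moment, then $\P(\sqrt n\,\sigma_1(N)\le t)\to1-e^{-t-t^2/2}$ for all $t\ge0$.
\end{theorem}

For fixed $k$, the vector $(\sqrt n\,\sigma_j(G))_{j\le k}$ also converges in law \cite{RR}. The corresponding sharp inequality for random signs, conjectured by Spielman and Teng, is proved in \cite{HC,Gong}.

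For general $M$, Sankar, Spielman and Teng \cite{SST} showed that $\P(\sigma_1(M+G)\le t)\ll t\sqrt n$. For general noise one has the following bound, stated here as corrected in the erratum to \cite{TV}.

\begin{theorem}
Let the entries of $N$ be iid with mean zero and finite nonzero variance. Fix $\gamma\ge1/2$ and $B\ge0$. If $\|M\|\le n^\gamma$, then
$$\P\big(\sigma_1(M+N)\le n^{-(2B+2)\gamma+1/2}\big)\ll n^{-B+o(1)}+\P(\|N\|\ge n^\gamma).$$
\end{theorem}

Jain, Sah and Sawhney \cite{JSS} recovered the gaussian bound for subgaussian noise, up to an exponentially small term, when a positive proportion of the singular values of $M$ are $O(\sqrt n)$. These are worst-case bounds over a class of inputs. For an individual input, Hu, Song and Wu \cite{HSW} recently determined $\E\sigma_1(M+G)$ up to constants, and conjectured that the expected squared singular values have the same order for subgaussian noise. Their formula involves the number $w=w(M)>1$ defined by
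\begin{equation}\label{wdef}
\frac1{w^2}+\sum_j\frac1{\sigma_j(M)^2+w^2}=1.
\end{equation}
They prove in particular that $\E\|(M+G)^{-1}\|_{HS}^{1/2}\le8w^{1/2}$ \cite[Sections 3, 4]{HSW}, whence
\begin{equation}\label{hsw}
\P(\sigma_1(M+G)\le u/w)\le8\sqrt u.
\end{equation}
We use \eqref{hsw} only in the two corollaries of the next section.

Distributional results have required structure on $M$. Che and Lopatto \cite{CL} treat matrices with a rank one mean, and gaussian perturbations of polynomially bounded matrices with a regular density of singular values near zero. Cipolloni, Erd\H os and Schr\"oder \cite{CES,CES2} treat multiples of the identity. At the global scale $\sqrt n$, gaps and outliers are described by Capitaine \cite{Cap} when $\|M\|=O(\sqrt n)$. The universality theorem of Brailovskaya and van Handel \cite{BvH} allows any $M$, but its additive error, about $n^{1/3}$ in our normalization, is far larger than the small singular values.

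\section{Main results}

Fix a bounded function $\vartheta:[0,\infty)\to[0,\infty)$ tending to zero at infinity. A random matrix $N$ is \emph{admissible} if its entries are real and independent, have mean zero and variance one, and satisfy $\E N_{ij}^4\I(|N_{ij}|\ge u)\le\vartheta(u)$ for all $u\ge0$. We enlarge $\vartheta$ so that $G$ is admissible. Any normalized iid noise with finite fourth moment is admissible for some $\vartheta$.

\begin{definition}[Core]
Let $\delta>0$ and $w=w(M)$. Row $i$ is \emph{heavy} if $w\,((MM^T+w^2)^{-1})_{ii}\ge\delta$, and column $j$ is \emph{heavy} if $w\,((M^TM+w^2)^{-1})_{jj}\ge\delta$. The \emph{$\delta$-core} of $M$ consists of the positions that lie in both a heavy row and a heavy column.
\end{definition}

The row weights are at most $1/w$ and have sum at most $w$, and likewise for columns. Hence the core is empty if $w>1/\delta$, and it always has at most $\delta^{-2}$ rows and $\delta^{-2}$ columns.

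\begin{theorem}[Invariance principle]\label{thm:main}
For every $0<\eps<1$ there is $\delta>0$, depending only on $\eps$ and $\vartheta$, with the following property. Let $M$ be any real $n\times n$ matrix. Let $N,N'$ be admissible, and suppose that $N_{ij}$ and $N'_{ij}$ have the same law for each $(i,j)$ in the $\delta$-core of $M$. Then for all $1\le k\le n$ and $t\ge0$,
$$\P\big(\sigma_k(M+N)\le t\big)\le\P\big(\sigma_k(M+N')\le(1+\eps)t+\eps/w\big)+\eps.$$
\end{theorem}

The hypothesis is symmetric in $N$ and $N'$, so the comparison is two-sided. One may take $N'$ gaussian at all but $\delta^{-4}$ positions. By \eqref{hsw}, the term $\eps/w$ is small compared with the typical least singular value of $M+G$.

\begin{corollary}\label{cor:empty}
For every $\eps>0$ there is $\delta>0$ such that, if the $\delta$-core of $M$ is empty and $N,N'$ are admissible, then
$$\P\big(f(M+N)\le t\big)\le\P\big(f(M+N')\le(1+\eps)t\big)+\eps$$
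for all $t\ge0$ and each $f\in\{\sigma_1,\dots,\sigma_n,\kappa\}$.
\end{corollary}

\begin{proof}
Take $c$ small in terms of $\eps$, and apply Theorem \ref{thm:main} with a much smaller $\eps'$. If $t\ge c/w$, the term $\eps'/w$ is absorbed. If $t<c/w$, comparison with $G$ and \eqref{hsw} give $\P(\sigma_1(M+N)\le t)\le\eps$. This settles $f=\sigma_k$.

Since $1<w^2\le n+1$, an empty core forces $\|M\|^2+n+1>1/\delta$. So $\|M+G\|$ has mean $\gg\delta^{-1/2}$, while its variance is at most one. By the case $k=n$, the norms of $M+N$ and $M+N'$ concentrate at this mean, and the claim for $\kappa$ follows from the case $k=1$.
\end{proof}

If $\sigma_1(M+G)\to0$ in probability, then $w\to\infty$ by \eqref{hsw}, and the corollary applies. Thus \emph{whenever the gaussian model predicts a vanishing least singular value, its prediction is correct in distribution, up to a factor $1+o(1)$, for every admissible noise}.

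To identify the law, define the effective number of small singular values
$$d=d(M):=\sum_j\Big(\frac{w^2}{\sigma_j(M)^2+w^2}\Big)^2.$$
By \eqref{wdef} and Cauchy--Schwarz, $(w^2-1)^2/n\le d\le w^2-1$.

\begin{theorem}[Edelman's law for arbitrary shifts]\label{thm:edel}
Suppose that $d(M)\to\infty$ and $N$ is admissible.
\begin{itemize}
\item[(i)] For fixed $k$, the vector $(w\sigma_j(M+N))_{j\le k}$ has the same limit law as $(\sqrt n\,\sigma_j(G))_{j\le k}$. In particular
$$\P\big(w\,\sigma_1(M+N)\le t\big)\to1-e^{-t-t^2/2}.$$
\item[(ii)] If $tw\to\infty$ and $tw=o(d)$, then $\N_{M+N}(t)/(tw)\to2/\pi$ in probability.
\end{itemize}
\end{theorem}

\begin{corollary}[The zero matrix is the worst input]
Suppose that for each fixed $\delta$ the $\delta$-core of $M$ is eventually empty, and $n\to\infty$. For admissible $N$ and fixed $t\ge0$,
$$\P\big(\sigma_1(M+N)\le t/\sqrt n\big)\le1-e^{-t-t^2/2}+o(1).$$
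\end{corollary}

\begin{proof}
Pass to a subsequence. If $w=o(\sqrt n)$, use Corollary \ref{cor:empty} and \eqref{hsw}. If $w\gg\sqrt n$, then $d\to\infty$; use Theorem \ref{thm:edel} and $w^2\le n+1$.
\end{proof}

These results are qualitative. We give no rate for $\delta(\eps)$, and we do not address very small tail probabilities, fluctuations below relative size $\eps$, or complex noise.

The proofs use Lindeberg replacement \cite{Chat,TV4} and approximation by noise with a small gaussian component \cite{ERSTVY}. The form of Theorem \ref{thm:main} is modelled on the low-influence invariance principle \cite{MOO}. The difficulty is that the usual local laws are unavailable, as there is no limiting density and $n$ may be arbitrarily large compared with $w$. Our substitute is Proposition \ref{prop:flow}. It is a variant of the method of stochastic characteristics \cite{HL,vSW}, in which we follow the subordination function \cite{Biane} at a fixed final spectral parameter; a related supermartingale appears in \cite{HSW}. To identify the limit we condition on the outer singular values, as in \cite{BEY}, and then use convexity and monotonicity in place of a relaxation argument.

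Section \ref{sec:ex} contains examples. Sections \ref{sec:res}--\ref{sec:comp} develop the tools, Sections \ref{sec:gauss} and \ref{sec:gen} prove Theorem \ref{thm:edel}, and the remaining sections prove Theorem \ref{thm:main}.

\section{Examples: the role of the core}\label{sec:ex}

The core cannot be omitted. Let $M=\diag(L,\dots,L,1)$ with $L\to\infty$ and $n$ fixed, a variant of an example of Rudelson (see \cite{JSS}). Then $\sigma_1(M+N)\to|1+N_{nn}|$. For small $\delta$, the core is exactly $\{(n,n)\}$.

The counterexample of \cite[Section 4]{TV} has rank $n-1$, nonzero singular values at least $n$, and a null vector with coordinates $\pm n^{-1/2}$. Here $w^2\to2$ and all column weights are $O(1/n)$, so the core is empty. Although its tail is anomalous at probability $n^{-1/2}$, its limit law is universal.

Theorem \ref{thm:edel} applies to every $M$ whose corank tends to infinity, since $d$ is at least the corank. It also applies to $M=z\sqrt n\,I$ whenever $\sqrt n(1-z^2)\to\infty$, with $w^2\sim n(1-z^2)$.

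Finally, four moments cannot be replaced by $q<4$ moments in Theorem \ref{thm:main}. If $M=0$ and the entries have tails of order $u^{-q'}$ with $2<q'<4$, the largest entry already has order $n^{2/q'}$, while $\sigma_n(G)\sim2\sqrt n$.

\section{Resolvents and replacement}\label{sec:res}

For $s>0$ put
$$S_A(s):=\sum_j\frac1{\sigma_j(A)^2+s^2},\quad m_A(s):=sS_A(s),\quad J_A(s):=\sum_j\frac1{(\sigma_j(A)^2+s^2)^2}.$$
Let $H=\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$ and, for $\eta>0$, let $R=R(A,\eta):=(H-\ii\eta)^{-1}$. We use $i$ for the first $n$ indices (rows of $A$), $j$ for the last $n$ (columns), and $a,b$ for either kind. Write $R_a$ for the $a$th column of $R$ and $g_a:=\Im R_{aa}$. The matrix $R$ is symmetric, $R_{ij}$ is real, $R_{aa}=\ii g_a$, and, with $m=m_A(\eta)$,
\begin{equation}\label{ward}
g_a=\eta\|R_a\|_2^2,\qquad\sum_ig_i=\sum_jg_j=m,\qquad\sum_ag_a^2\le2\eta^2J_A(\eta).
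\end{equation}
Both $\log g_a$ and $\log m$ are $1$-Lipschitz in $\log\eta$. The \emph{influence} of the position $e=(i,j)$ is $\iota_e:=(R_{ij}^2+g_ig_j)^{1/2}$. We have
\begin{equation}\label{iota}
\iota_e\le\sqrt2/\eta,\qquad\sum_e\iota_e^2\le m^2+m/\eta.
\end{equation}
When $e$ is understood, $A_y$ is $A$ with $y$ added to entry $e$, $\partial$ is the derivative in that entry, and $E:=\partial H$.

\begin{lemma}\label{lem:entry}
\begin{itemize}
\item[(i)] $1/\iota_e(A_y)$ is $1$-Lipschitz in $y$, and $g_i/\iota_e^2$, $g_j/\iota_e^2$ do not depend on $y$.
\item[(ii)] If $\phi:[0,\infty)\to[0,1]$ is monotone, then $\sum_l\phi(\sigma_l(A_y))$ varies by at most $1$ as $y$ ranges over $\R$. In particular $m$ varies by at most $1/\eta$.
\item[(iii)] $\partial^kR/k!$ is a linear combination of $R_iR_j^T$ and $R_jR_i^T$, with coefficients $O(2^k\iota_e^{k-1})$, and, if $k\ge2$, of $g_jR_iR_i^T$ and $g_iR_jR_j^T$, with coefficients $O(2^k\iota_e^{k-2})$. For $k=3$ the last two coefficients are $O(|R_{ij}|)$.
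\end{itemize}
\end{lemma}

\begin{proof}
The $\{i,j\}$ block of $R$ has determinant $-\iota_e^2$. Its inverse has diagonal entries $-\ii\alpha,-\ii\alpha'$, where $\alpha=g_j/\iota_e^2$ and $\alpha'=g_i/\iota_e^2$, and a real off-diagonal entry $h$. By the Schur complement formula, passing to $A_y$ only replaces $h$ by $h+y$. So $\iota_e(A_y)^{-2}=(h+y)^2+\alpha\alpha'$, which gives (i). Part (ii) is interlacing. For (iii), expand $\partial^kR/k!=(-RE)^kR$ into $2^k$ terms; in each, $i$ and $j$ occur $k$ times as indices.
\end{proof}

A \emph{test function} is a fixed even function $\phi$ that either lies in $C_c^\infty(\R)$ or equals $(x^2+c)^{-l}$, with $c>0$ and $l\in\{1,2\}$. Its \emph{linear statistic at scale $\eta$} is $T(A):=\sum_l\phi(\sigma_l(A)/\eta)$.

\begin{lemma}\label{lem:stat}
We have $\partial^kT\ll\iota_e^k$ for $1\le k\le4$. Moreover, there are $c_e\ge0$ with $\sum_ec_e^2\ll m/\eta$, $\partial T\ll c_e$ and $\partial^3T\ll c_e\iota_e^2$.
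\end{lemma}

\begin{proof}
The Helffer--Sj\"ostrand formula, or Cauchy's formula, gives $\phi'(x)=\int(x-z)^{-1}d\varpi(z)$, with $\varpi$ compactly supported and $\int|\Im z|^{-4}d|\varpi|<\infty$. With $R^z:=(H-\eta z)^{-1}$ we get
\begin{equation}\label{hs}
\partial^kT=\int\partial^{k-1}R^z_{ij}\,d\varpi(z).
\end{equation}
For any function $f$, the spectral theorem and Cauchy--Schwarz give
\begin{equation}\label{fH}
|f(H/\eta)_{ab}|\le\eta\sqrt{g_ag_b}\,\sup_x(1+x^2)|f(x)|.
\end{equation}
Hence $R^z_{ab}-R_{ab}\ll\sqrt{g_ag_b}/|\Im z|$. The integrand in \eqref{hs} is a combination of the monomials $(R^z_{ij})^{k-2l}(R^z_{ii}R^z_{jj})^l$, which proves the first claim. For odd $k$ every monomial contains $R^z_{ij}$. So we can take $c_e:=\int|R^z_{ij}||\Im z|^{-2}d|\varpi|$, since $\|R^z\|_{HS}^2\ll m/(\eta|\Im z|^2)$.
\end{proof}

The next lemma improves this bound when few singular values lie near the support of $\phi'$.

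\begin{lemma}\label{lem:local}
Suppose that $\phi'$ is supported in $\pm I$, where $I$ is a compact interval inside a fixed bounded open interval $I'\subset(0,\infty)$. Let $P$ be the spectral projection of $H/\eta$ onto $\pm I'$, and put $\beta_e:=P_{ii}/(\eta g_i)+P_{jj}/(\eta g_j)$. There is a fixed $c>0$ such that
$$\partial^kT(A_y)\ll\beta_e(A)\,\iota_e(A)^k\qquad(1\le k\le3,\ |y|\le c/\iota_e(A)).$$
Also $\sum_e\beta_e\iota_e^2\le\eta^{-1}(m+\eta^{-1})\tr P$.
\end{lemma}

\begin{proof}
The last claim follows from \eqref{ward}. Note that $\beta_e\ll1$ by \eqref{fH}.

First let $y=0$, and substitute $R^z=PR^z+(1-P)R^z$ in the monomials of \eqref{hs}. The measure $\varpi$ is the $\bar\partial$-derivative of a compactly supported function living on $\{\Re z\in\pm I\}$. Terms involving only $(1-P)R^z$ are holomorphic there, so they integrate to zero. Every other term has a factor $(PR^z)_{ab}\ll\beta_e\sqrt{g_ag_b}/|\Im z|$, which gives the bound.

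For general $y$, take an open interval $I''\supset I$ with closure in $I'$. Let $Q$ be the spectral projection of $(H+yE)/\eta$ onto $\pm I''$, and let $R_y^z$ be the resolvent for $A_y$. Take a fixed contour around the closure of $\pm I''$ that meets $\R$ only in $\pm I'$ and encloses no other real points outside $\pm I'$. Since $(1-P)R^z$ is holomorphic inside it, the resolvent identity gives
$$(1-P)Q=\frac y{2\pi\ii}\oint(1-P)R^z\,E\,\eta R^z_yQ\,dz.$$
On the contour $\|\eta R^z_yQ\|\ll1$, and $((1-P)R^z)_{ab}=R_{ab}+O(\sqrt{g_ag_b})$ by \eqref{fH}. Taking norms of rows $i$ and $j$, we find that $q_a:=(Q_{aa}/g_a)^{1/2}$ satisfies
$$q_a\le(P_{aa}/g_a)^{1/2}+O\big(|y|\iota_e(q_i+q_j)\big),\qquad a\in\{i,j\}.$$
For small $c$ this yields $q_i^2+q_j^2\ll\eta\beta_e$. By Lemma \ref{lem:entry}(i), $g_i$, $g_j$ and $\iota_e$ are comparable at $A$ and $A_y$. Now apply the case $y=0$ to $A_y$ and $I''$.
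\end{proof}

Let $X,Y$ have independent entries with second moments at most one, and let $F$ be a bounded function of a matrix. Let $A^{e,X}$ be $A$ with entry $e$ replaced by $M_e+X_e$, and put $\D_e(A):=\E F(A^{e,X})-\E F(A^{e,Y})$. Let $Z^\theta$ have independent entries, each drawn from $X$ with probability $\theta$ and from $Y$ otherwise.

\begin{lemma}[Replacement]\label{lem:repl}
If $h_e\ge0$ and $\D_e(A)\ge-h_e(A)$ whenever $|A_e-M_e|\le2$, then
$$\E F(M+X)\ge\E F(M+Y)-2\sup_\theta\E\sum_eh_e(M+Z^\theta).$$
\end{lemma}

\begin{proof}
We have $\frac d{d\theta}\E F(M+Z^\theta)=\sum_e\E\D_e(M+Z^\theta)$. As $\D_e(A)$ does not depend on $A_e$, we may condition the $e$th term on $|Z^\theta_e|\le2$, an event of probability at least $3/4$.
\end{proof}

In applications we expand $F(A_y)$ around $y=0$, where $y=X_e-z$ or $Y_e-z$ and $|z|\le2$. Taylor terms cancel up to the number of matching moments. Throughout, $\chi:[0,\infty)\to[0,1]$ is a fixed smooth function equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

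\section{A dimension-free local law for gaussian noise}

For $x\ge0$ and $\eta>0$, let $\omega=\omega(A,x,\eta)$ be the unique positive solution of
\begin{equation}\label{sub}
\eta/\omega+xS_A(\omega)=1,
\end{equation}
and put $\mu(A,x,\eta):=m_A(\omega)$. Thus $\omega=\eta+x\mu$. One should think of $\mu$ as a prediction for $m_{A+\sqrt xG}(\eta)$.

\begin{lemma}\label{lem:det}
Let $\omega=\omega(M,1,\eta)$ and $\mu=\omega-\eta$.
\begin{itemize}
\item[(i)] $\omega$ increases with $\eta$. If $\eta\ge1/w$, then $w\le\omega\le\eta w^2$ and $\omega^3J_M(\omega)\ll\eta+d/w$.
\item[(ii)] If $d\to\infty$ and $\eta w=o(d)$, then $\omega\sim\mu\sim w$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $h:=1-S_M$ is increasing, $h(w)=w^{-2}$ and $h(\omega)=\eta/\omega$. This gives all of (i) except the last bound. If $\omega\le2w$, then $\omega^3J_M(\omega)\le8d/w$. Otherwise use $\eta/\omega\ge h(\omega)-h(w)\ge(\omega^2-w^2)J_M(\omega)$.

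For fixed $0<\eps<1$ we have $h((1\pm\eps)w)=w^{-2}\pm\Theta(d/w^2)$. This gives $\omega\sim w$ in (ii), and $\eta=o(w)$ because $d\le w^2$.
\end{proof}

\begin{proposition}\label{prop:flow}
Let $0<v\le1$ and $\eta>0$, let $B_t$ be a standard matrix Brownian motion, and put $\mu_t:=\mu(M+B_t,v-t,\eta)$ for $0\le t\le v$. Write $\omega_0=\omega(M,v,\eta)$, $\Pi=R(M,\omega_0)$, $\gamma_a=\Im\Pi_{aa}$ and $R=R(M+B_v,\eta)$.
\begin{itemize}
\item[(i)] If $\eta\mu_0\ge1$ and $0<\eps\le1/2$, then $\P(\sup_t|\mu_t/\mu_0-1|\ge\eps)\ll(\eps\eta\mu_0)^{-2}$.
\item[(ii)] $\mu_v=m_{M+B_v}(\eta)$ satisfies $\E\mu_v^4\ll(\mu_0+1/\eta)^4$.
\item[(iii)] Suppose that either $\eta\mu_0\ge1$ and $\mathcal E=\{\sup_t|\mu_t/\mu_0-1|<1/2\}$, or $\eta\ge1$ and $\mathcal E$ is the sure event. Then for fixed $q\ge2$,
$$\E\,\I(\mathcal E)|R_{ab}-\Pi_{ab}|^q\ll(\gamma_a\gamma_b)^{q/2}.$$
\end{itemize}
The constants do not depend on $v$, $\eta$ or $\eps$.
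\end{proposition}

\begin{proof}
Let $\nabla$, $\Delta$ and $\operatorname{div}$ act on the entries of $A$, and let a prime denote $\partial_s$. Direct differentiation gives
\begin{equation}\label{div}
\operatorname{div}\big(A(A^TA+s^2)^{-1}\big)=m^2-S+s^2J.
\end{equation}
The $s$-derivative of this vector field is $\nabla m$. Hence
$$\tfrac12\Delta m=mm'+O(sJ),\quad|\nabla m|^2\le J,\quad|\nabla m'|^2\ll J/s^2,\quad m''\ll sJ.$$
Evaluate at $s=\omega$, and put $\beta:=1-xm'=\eta/\omega+2x\omega^2J$. Differentiating $\mu=m_A(\eta+x\mu)$ gives $\beta\nabla\mu=\nabla m$, $\beta\,\partial_x\mu=mm'$ and
$$\beta\big(\tfrac12\Delta\mu-\partial_x\mu\big)=O(\omega J)+x\nabla m'\cdot\nabla\mu+\tfrac12x^2m''|\nabla\mu|^2.$$
We have three lower bounds for $\beta$:
$$\beta\ge\eta/\omega,\qquad\beta^2\ge8x\eta\omega J,\qquad\beta\ge\omega^3J/\mu.$$
The last follows from $J\le\mu/\omega^3$ and $\omega=\eta+x\mu$. Suppose that $\eta\omega\ge x/2$, which holds if $\eta\mu\ge1/2$ or $\eta\ge1$. The first two bounds show that $x|\nabla\mu|\le1/2$ and that all three terms above are $O(\omega J)$. Therefore
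\begin{equation}\label{gen}
\tfrac12\Delta\mu-\partial_x\mu\ll\frac\mu{\omega^2},\qquad|\nabla\mu|^2\le\frac\mu{\eta\omega^2},\qquad x|\nabla\mu|\le\frac12.
\end{equation}
By It\^o's formula, the first two expressions are the drift and the rate of quadratic variation of $\mu_t$.

For (i), stop when $|\mu_t/\mu_0-1|$ reaches $1/2$. Until then $\omega_t:=\eta+(v-t)\mu_t$ is at least $\eta+(v-t)\mu_0/2$, and
$$\int_0^v(\eta+x\mu_0/2)^{-2}dx\le2/(\eta\mu_0).$$
So the total drift is $O(1/\eta)$ and the quadratic variation is $O(1/\eta^2)$. Doob's inequality proves (i).

For (ii), put $\mu_*=\mu_0+1/\eta$ and $\Phi_t=1+(\mu_t/\mu_*-1)_+^4$. By \eqref{gen}, the drift of $\Phi_t$ is $O(\Phi_t(\eta+(v-t)\mu_*)^{-2})$. Localization and Gronwall's inequality give $\E\Phi_v\ll1$.

For (iii), consider $R_t:=(H_t-\ii\omega_t)^{-1}$, stopped as above in the first case. It starts at $\Pi$ and, on $\mathcal E$, ends at $R$. With $Z_t=H_t-\ii\omega_t$,
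$$dR_t=-R_t\,dZ_t\,R_t+R_t\,dZ_t\,R_t\,dZ_t\,R_t.$$
By \eqref{gen}, $d\omega_t=(-\mu_t+O(1/\omega_t))\,dt+U_t\cdot dB_t$ with $\|U_t\|_{HS}\le1/2$. Also $dH_t\,R_t\,dH_t=(\ii\mu_t+R_t^{\rm off})\,dt$, where $R_t^{\rm off}$ consists of the two off-diagonal blocks of $R_t$. The terms $\ii\mu_t$ cancel. As $\|R_t\|\le1/\omega_t$, the drift of $R_t$ has the form $R_tVR_t$ with $\|V\|\ll1/\omega_t$. By \eqref{ward}, the $(a,b)$ entry of $R_t$ thus has drift $O(\sqrt{g_ag_b}/\omega_t^2)$ and rate of quadratic variation $O(g_ag_b/\omega_t^2)$, where $g_a=\Im(R_t)_{aa}$.

In both cases $\omega_t^{-2}$ is bounded by a deterministic function with integral at most $2$. Taking $a=b$, the Burkholder--Davis--Gundy and Gronwall inequalities give $\E\sup_tg_a^q\ll\gamma_a^q$. A second application of the former proves (iii).
\end{proof}

Put $\Gamma_l:=\sum_a\gamma_a^l$. Since $\|\Pi_a\|_2^2=\gamma_a/\omega_0$, part (iii) and Jensen's inequality give, for $q\in\{4,8\}$,
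\begin{equation}\label{norms}
\E\,\I(\mathcal E)\sum_ag_a^2\ll\Gamma_2,\qquad
\E\,\I(\mathcal E)\sum_a\|R_a\|_q^4\ll\Gamma_2\big(\omega_0^{-2}+\Gamma_{q/2}^{4/q}\big).
\end{equation}

\section{A comparison principle}\label{sec:comp}

The following comparison needs resolvent bounds for only one of the two ensembles, and only in probability. Let $L\to\infty$, and take parameters satisfying
$$\eta,\lambda,\lambda'\ge L^{-1},\quad\lambda=O(1),\quad1/\eta\le\bar m\le3L,\quad\min(\lambda,\lambda',1/\eta)\le L^{-1/5}.$$
We allow $\lambda'=\infty$. For a matrix $V$ with columns $V_a$, define a norm by
$$\nu(V)^4:=\sum_a\Big(\frac{\eta^2\|V_a\|_2^4}{\lambda^2}+\frac{\|V_a\|_4^4}{\lambda^4}+\frac{\|V_a\|_8^4}{\lambda'^4}\Big),$$
and let $\Omega_r:=\{A:\nu(R(A,\eta))\le r,\ m_A(\eta)\le r\bar m\}$.

\begin{proposition}\label{prop:comp}
Let $\Phi=\Psi(T_1,\dots,T_l)$, where $l$ is fixed, the $T$'s are linear statistics at scale $\eta$, and $\Psi:\R^l\to[0,1]$ has four uniformly bounded derivatives. Let $X$ be admissible. Let $Y$ have independent, uniformly subgaussian entries of mean zero and variance one, which can be coupled with those of $X$ so that $\E|X_e-Y_e|^4\le\zeta^4=O(1)$. Then
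$$|\E\Phi(M+X)-\E\Phi(M+Y)|\le\P(M+Y\notin\Omega_1)+O(\mathrm{err})+o(1),$$
where
\begin{itemize}
\item[(i)] $\mathrm{err}=\zeta\lambda^4$, if $\E X_e^3=\E Y_e^3$ for all $e$;
\item[(ii)] $\mathrm{err}=\lambda^4+\lambda^2(\bar m/\eta)^{1/2}$, if $\lambda'=\infty$.
\end{itemize}
The constant in $O(\mathrm{err})$ does not depend on $\lambda$, $\zeta$ or the subgaussian constant of $Y$.
\end{proposition}

\begin{proof}
Let $F:=\chi(\nu(R)^4)\chi(m/\bar m)\Phi$, which vanishes outside $\Omega_2$. It suffices to prove
\begin{equation}\label{oneside}
\E F(M+X)\ge\E F(M+Y)-O(\mathrm{err})-o(1),
\end{equation}
since this can be applied to both $\Phi$ and $1-\Phi$.

\emph{Step 1: derivatives.} Define
$$\alpha_e:=\iota_e+\sup_{k\ge1}\nu(\partial^kR/k!)^{1/k}.$$
For $q\in\{2,4,8\}$ and $k\le4$, the $k$th derivative of $u\mapsto\|u\|_q^4$ at $u\neq0$ has norm $O(\|u\|_q^{4-k})$. The chain rule, H\"older's inequality and Lemma \ref{lem:stat} therefore give $\partial^kF\ll\alpha_e^k$ for $1\le k\le4$. Re-expanding the power series of $R(A_y,\eta)$ and using Lemma \ref{lem:entry}, we get
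\begin{equation}\label{stab}
|y|\le\frac1{4\alpha_e(A)},\ A\in\Omega_r\quad\Longrightarrow\quad\alpha_e(A_y)\le2\alpha_e(A),\ A_y\in\Omega_{r+1}.
\end{equation}
Let $\rho_a^4$ be the $a$th summand of $\nu(R)^4$, and let $r_a:=\|R_a\|_4$. Then $\nu(R_aR_b^T)=\rho_ar_b$, so Lemma \ref{lem:entry}(iii) gives
$$\alpha_e\ll\iota_e+\rho_ir_j+\rho_jr_i+(\rho_ir_ig_j+\rho_jr_jg_i)^{1/2}.$$
As $g_a\le\lambda\rho_a^2$ and $r_a\le\lambda\rho_a$, the right side is $O(\bar\alpha_e)$, where $\bar\alpha_e:=|R_{ij}|+\lambda\rho_i\rho_j$. On $\Omega_3$ we claim that
\begin{equation}\label{alpha}
\sum_e\bar\alpha_e^4\ll\lambda^4,\qquad\alpha_e\ll L^{-1/5},\qquad\alpha_e\ll L^2\iota_e.
\end{equation}
The first bound is immediate. By symmetry $r_a^4\le\sum_b\|R_b\|_8^4$, so $r_a\ll\min(\lambda,\lambda',1/\eta)$. Since $|R_{ab}|\le r_a$, this gives the second. The third follows from $r_a\le(Lg_a)^{1/2}$ and $\rho_a\ll L^{3/2}g_a^{1/2}$.

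\emph{Step 2: a gain at third order.} If $\lambda'=\infty$, we claim that
\begin{equation}\label{third}
\sum_e|\partial^3F|\ll\lambda^2(\bar m/\eta)^{1/2}.
\end{equation}
We may work on $\Omega_2$. By the chain rule, \eqref{alpha} and Cauchy--Schwarz, it suffices to find, for each argument $W$ of $F$, numbers $c_e$ with $\sum c_e^2\ll\bar m/\eta$, $\partial W\ll c_e$ and $\partial^3W\ll c_e\bar\alpha_e^2$. Lemma \ref{lem:stat} does this for the linear statistics and for $m/\bar m$.

For $W=\nu(R)^4$, write $W=\sum_\ell\|\ell R\|_2^4$, where $\ell$ runs over the linear maps $V\mapsto V_{ab}/\lambda$ and $V\mapsto(\eta/\lambda)^{1/2}V_a$. Put
$$c_e^2:=R_{ij}^2+\sum_\ell\|\ell R\|_2^2\big(\|\ell(R_iR_j^T)\|_2^2+\|\ell(R_jR_i^T)\|_2^2\big).$$
By \eqref{ward} and Cauchy--Schwarz,
$$\sum_ec_e^2\ll\frac m\eta+\sum_{a,b}\frac{|R_{ab}|^2g_ag_b}{\lambda^4\eta^2}+\sum_a\frac{g_a^2m}{\lambda^2\eta}\ll\frac m\eta+\frac1{\eta^2}\ll\frac{\bar m}\eta.$$
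Cauchy--Schwarz also gives $\partial W\ll c_e$. Finally
$$\partial^3W\ll\sum_\ell\Big(\|\ell R\|\|\ell\partial R\|^3+\|\ell R\|^2\|\ell\partial R\|\|\ell\partial^2R\|+\|\ell R\|^3\|\ell\partial^3R\|\Big).$$
The first two sums are $O(c_e\bar\alpha_e^2)$ by H\"older's inequality. So is the third, by the case $k=3$ of Lemma \ref{lem:entry}(iii). This proves \eqref{third}.

\emph{Step 3: replacement.} We bound $\D_e(A)$ from below when $|A_e-M_e|\le2$.

Suppose that $A\in\Omega_3$. Let $\psi(y)$ be $F(A_y)$ minus its cubic Taylor polynomial. By \eqref{stab}, $\psi'(y)\ll\alpha_e^4|y|^3$ for $|y|\le1/(4\alpha_e)$. Since $F$ is bounded, $\psi(y)\ll\alpha_e^4y^4$ for all $y$. The coupling, uniform integrability and $\alpha_e\ll L^{-1/5}$ now give
$$\D_e(A)\ll(\zeta+o(1))\alpha_e^4+|\E X_e^3-\E Y_e^3|\,|\partial^3F(A)|.$$
By \eqref{alpha} and \eqref{third}, the sum over $e$ is $O(\mathrm{err})+o(1)$.

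Suppose that $A\notin\Omega_3$. Here we use only $\D_e(A)\ge-\E F(A^{e,Y})$. If $F(A_y)\ne0$, then $A_y\in\Omega_2$, and \eqref{stab} forces $|y|>1/(4\alpha_e(A_y))$. By \eqref{alpha} and Lemma \ref{lem:entry}, this implies $|y|\ge cL^{1/5}$, $1/\iota_e(A)\ll L^2|y|$ and $m_A(\eta)\le3\bar m$. Thus
$$F(A_y)\ll L^4y^2\,\I(|y|\ge cL^{1/5})\,\iota_e(A)^2\,\I(m_A(\eta)\le3\bar m).$$
By \eqref{iota} and the subgaussian tails, $\sum_e\E F(A^{e,Y})=o(1)$. Lemma \ref{lem:repl} now gives \eqref{oneside}.
\end{proof}

\section{Proof of Theorem \ref{thm:edel}: the gaussian case}\label{sec:gauss}

Let $A=M+G$ with $d\to\infty$, and write $\sigma_j=\sigma_j(A)$ and $x_j=w\sigma_j$.

\emph{Step 1: counting.} For each $\eps>0$ there is $\eps'>0$ such that, deterministically,
\begin{equation}\label{taub}
\sup_{t\le s\le2t}|m_A(s)/w-1|\le\eps'\quad\Longrightarrow\quad|\N_A(t)/(tw)-2/\pi|\le\eps.
\end{equation}
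Indeed, the measure $\varrho=(tw)^{-1}\sum_j\delta_{\sigma_j/t}$ satisfies $\int u(x^2+u^2)^{-1}d\varrho(x)=m_A(ut)/w$. As $\eps'\to0$, any subsequential vague limit $\varrho_0$ satisfies $\int u(x^2+u^2)^{-1}d\varrho_0+cu=1$ on $[1,2]$, where $c\ge0$ accounts for mass at infinity. By analyticity this holds for all $u>0$. So $c=0$, and $\varrho_0=\frac2\pi dx$ by uniqueness of the Stieltjes transform.

By Lemma \ref{lem:det}(ii) and Proposition \ref{prop:flow}(i), if $2\le sw=o(d)$ then eventually $\P(|m_A(s)/w-1|>\eps')\ll(\eps'sw)^{-2}$. These bounds are summable over a fine geometric grid of values of $s$, and $\log m_A$ is Lipschitz in $\log s$. With \eqref{taub}, this proves part (ii) of the theorem. It also shows the following. For small fixed $\eps$, all large fixed $k$ and every fixed $l>k$, with probability at least $1-\eps-o(1)$,
\begin{equation}\label{rigid}
\Big|\frac{2x_j}{\pi j}-1\Big|\le\eps\quad(k<j\le l),\qquad\sum_{j>l}x_j^{-2}\le\frac4l.
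\end{equation}
For the last inequality we used $x_l\ge l$ and $m_A(l/w)\le2w$.

\emph{Step 2: the force exerted by $M$.} The ordered singular values have density proportional to
$$e^{V(\sigma)-|\sigma|^2/2}\prod_{i<j}(\sigma_j^2-\sigma_i^2),\qquad V(\sigma):=\log\E\exp\tr(M^TO_1\diag(\sigma)O_2),$$
where $O_1,O_2$ are independent Haar orthogonal matrices. The function $V$ is convex and invariant under signed permutations. So $D_j:=\partial V/\partial\sigma_j$ satisfies
$$0\le D_1\le D_2\le\dots\le D_n.$$
We claim that $D_k/w\to0$ in probability for fixed $k$.

If $u_j,v_j$ are the singular vectors of $A$, then $D_j=\E(u_j^TMv_j\mid\sigma)$. Gaussian integration by parts and \eqref{div} give
$$\E\sum_j\frac{(\sigma_j-D_j)\sigma_j}{\sigma_j^2+s^2}=\E\big(m_A(s)^2+O(m_A(s)/s)\big).$$
Take $s=\sqrt d/w$, and subtract the same identity at $2s$. By Proposition \ref{prop:flow}(i) and (ii), both right sides are $(1+o(1))w^2$. With $\psi(\sigma):=3s^2\sigma/((\sigma^2+s^2)(\sigma^2+4s^2))$ we have $\sum_j\sigma_j\psi(\sigma_j)\le3sm_A(s)$, and so
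$$\E\sum_jD_j\psi(\sigma_j)=o(w^2).$$
By Step 1, with high probability there are at least $sw/2$ singular values in $[s,2s]$, where $\psi\gg1/s$. Hence $\sum_{j\ge k}\psi(\sigma_j)\gg w$, and the claim follows from the monotonicity of $D_j$.

Put $W:=V(\sigma)-V(0,\dots,0,\sigma_{k+1},\dots,\sigma_n)$. By convexity and symmetry, $0\le W\le k\sigma_kD_k$ everywhere. Since $x_k$ is tight, $W\to0$ in probability.

\emph{Step 3: the conditional law.} For $0<y_{k+1}<\dots<y_l$, let $Q_y$ be the law of $(x_1,\dots,x_k)\in[0,\infty)^k$ with density proportional to
\begin{equation}\label{Qy}
\prod_{i<j\le l}(x_j^2-x_i^2)_+,\qquad x_j=y_j\ \ (j>k).
\end{equation}
Condition on $(x_j)_{j>k}$ satisfying \eqref{rigid}, and let $y_j=x_j$. The conditional density of $(x_1,\dots,x_k)$ with respect to $Q_y$ is proportional to
$$e^W\prod_{i\le k}\Big(e^{-x_i^2/2w^2}\prod_{j>l}(1-x_i^2/x_j^2)\Big).$$
The product lies between $1-O(k^3/l)-o(1)$ and $1$, and so is at least $1-\eps$ for large $l$. As $W\ge0$, the normalized density is at most $e^W/(1-\eps)$. The total variation distance to $Q_y$ is therefore at most $\eps$ plus the conditional mean of $\min(W,1)$.

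The function \eqref{Qy} is log-supermodular in all $l$ variables, since each factor is. We use the criterion \cite{KR} that a probability density $f_1$ stochastically dominates $f_2$ if $f_1(u)f_2(v)\le f_1(u\vee v)f_2(u\wedge v)$ for all $u,v$. It shows that $Q_y$ increases stochastically with $y$. Also $Q_{cy}$ is the dilate of $Q_y$ by $c$. So under \eqref{rigid}, $Q_y$ lies between the dilates by $1\pm\eps$ of $Q^*:=Q_{(\pi j/2)_j}$.

For fixed $r\le k$ and any box $\mathcal B=\{x:x_j\le t_j\text{ for }j\le r\}$, we obtain
$$Q^*\big((1+\eps)^{-1}\mathcal B\big)-3\eps\le\P(x\in\mathcal B)\le Q^*\big((1-\eps)^{-1}\mathcal B\big)+3\eps$$
eventually. The law $Q^*$ does not involve $M$. The same bounds thus hold for $M=0$, where $w^2=n+1$ and $d=n$. Letting $\eps\to0$ proves part (i).

\section{Proof of Theorem \ref{thm:edel}: general noise}\label{sec:gen}

\begin{lemma}\label{lem:match}
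For every $\zeta>0$ there are $0<\tau\le1/2$ and $B$ such that each entry $\xi$ of an admissible matrix can be coupled with $\xi''=\sqrt{1-\tau}\,\xi'+\sqrt\tau\,g$ so that $\E\xi''^3=\E\xi^3$ and $\E|\xi-\xi''|^4\le\zeta^4$. Here $|\xi'|\le B$, $\xi'$ has mean zero and variance one, and $g$ is a standard gaussian independent of $\xi'$.
\end{lemma}

\begin{proof}
Let $\xi'$ equal $\xi\I(|\xi|\le B)$ with probability $1-\theta$, and an independent two-valued variable otherwise. We want its first three moments to be $0$, $1$ and $(1-\tau)^{-3/2}\E\xi^3$. For fixed $\theta$, as $B\to\infty$ and $\tau\to0$, the moments required of the two-valued variable tend uniformly to $0,1,\E\xi^3$. They can therefore be realized with values $O(1)$. Choose $\theta$ small, and then $B$ large and $\tau$ small.
\end{proof}

The next lemma says that the non-gaussian part of such noise preserves the hypothesis of the theorem.

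\begin{lemma}\label{lem:global}
Fix $0<\tau\le1/2$ and $B$. Let $X'$ have independent entries of mean zero and variance one, bounded by $B$. Put $A'=M+\sqrt{1-\tau}X'$ and $M'=A'/\sqrt\tau$. Suppose that $d\to\infty$, $\sqrt d=o(K)$ and $K=o(d)$. Then with high probability
$$w(M')\sim\sqrt\tau\,w,\qquad d(M')\gg K.$$
Moreover, for fixed $u>0$, the resolvent $R(A',\tau w)$ satisfies $\P(\sum_ag_a^2>u)\le100/u+o(1)$.
\end{lemma}

\begin{proof}
Fix $0<\eps<1/2$, and put $s_\pm=(1\pm\eps)\tau w$ and $h(s)=1-\tau S_{A'}(s)$. As a function of $s^2$, $h$ is increasing and concave, with derivative $\tau J_{A'}(s)$. For a suitable fixed $C$, consider the conditions
\begin{equation}\label{three}
w^2h(s_+)\ge2K,\qquad w^2h(s_-)\le-2K,\qquad w^4J_{A'}(s_+)\le Cd.
\end{equation}

First replace $X'$ by $G$; we show that \eqref{three} then holds with high probability. Put $\eta_1=K/w$, $\eta_2=2K/w$, $\eta_3=2w(1-S_M(2w))=\Theta(d/w)$ and $\omega_l=\omega(A',\tau,\eta_l)$, so that $h(\omega_l)=\eta_l/\omega_l$. Apply Proposition \ref{prop:flow}(i) with $v=1$ at time $1-\tau$. For $l=1,2$, Lemma \ref{lem:det}(ii) gives $\omega_l\sim\tau w$, and so $w^2h(\omega_l)\sim lK/\tau$. Monotonicity gives the first condition, and concavity gives the second.

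For $l=3$ we have $\omega(M,1,\eta_3)=2w$ and $\mu(M,1,\eta_3)\ge w/4$. Hence $(2-o(1))\tau w\le\omega_3\le2w$, and
$$\tau(\omega_3^2-s_+^2)J_{A'}(\omega_3)\le h(\omega_3)\ll d/w^2.$$
Since $J_{A'}(s_+)\le(\omega_3/s_+)^4J_{A'}(\omega_3)$, the third condition follows.

Let $F$ be a product of smooth cutoffs in $w^2h(s_\pm)/K$ and $w^4J(s_+)/d$. We take it equal to one on \eqref{three}, and zero unless \eqref{three} holds with $K$ in place of $2K$ and $2C$ in place of $C$. The left sides of \eqref{three} are affine functions, with bounded slopes, of linear statistics at scale $s_+$. By Lemmas \ref{lem:entry} and \ref{lem:stat}, $F(A_y)-F(A)\ll1/K$ for all $y$, and $\partial^kF(A_y)\ll\iota_e^k/K$ for $|y|\le1/(2\iota_e)$. So the remainder after the quadratic Taylor polynomial is $O(\iota_e^3|y|^3/K)$ for all $y$.

If $F(A_y)\neq0$ for some $y$, then $m_A(s_+)\ll w$ and $w^4J_A(s_+)\ll d$ by Lemma \ref{lem:entry}(ii). In that case \eqref{ward} gives
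$$\sum_e\iota_e^3\ll m/s_+^2+m\sum_ag_a^2\ll d/w\le\sqrt d=o(K).$$
Lemma \ref{lem:repl} shows that the relaxed form of \eqref{three} holds with high probability for $X'$.

Now $s=\sqrt\tau\,w(M')$ is the unique solution of $h(s)=\tau/s^2$, so $s_-<s<s_+$. Also
$$d(M')=s^4J_{A'}(s)\ge s_-^4J_{A'}(s_-)\gg w^2(h(s_+)-h(s_-))\gg K.$$
As $\eps$ is arbitrary, the first claim follows.

For the second, reset $s=\tau w$. The first claim and \eqref{wdef} for $M'$ give $m:=m_{A'}(s)\sim w$ with high probability. Let $r$ be row $i$ of $A'$, and put $Q=s(A'^TA'-rr^T+s^2)^{-1}$. This matrix is independent of $r$, with $\|Q\|\le1/s$ and $m\le\tr Q\le m+1/s$. We have $g_i=1/Z$, where $Z=s+r^TQr$.

Let $\E_i$ be the expectation over $r$, and $\bar Z=\E_iZ$. Then $\bar Z\ge\frac12\tr Q$ and $\E_i(Z-\bar Z)^2\ll\bar Z/s$. By Chebyshev's and Jensen's inequalities,
$$\E_ig_i^2\le4/\bar Z^2+O(s^{-3}/\bar Z)\le\big(4/\bar Z+O(s^{-3})\big)\E_ig_i.$$
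Integrate over $\{w/2\le\tr Q\le2w+1/s\}$, an event that contains $\{w/2\le m\le2w\}$ and is contained in $\{m\le3w\}$. Summing over $i$ gives
$$\E\,\I(w/2\le m\le2w)\sum_ig_i^2\le48+o(1).$$
The same holds for columns, and Markov's inequality finishes the proof.
\end{proof}

We now prove Theorem \ref{thm:edel}. For part (i) set $t=1/w$, and for part (ii) let $t$ be as given. Fix a large $C$ and a small $\zeta$. Apply Lemma \ref{lem:match} to each entry of $N$ to obtain $Y=\sqrt{1-\tau}X'+\sqrt\tau G$. Use Lemma \ref{lem:global} with $K$ chosen so that also $tw=o(K)$. Since $M+Y=\sqrt\tau(M'+G)$, the gaussian case, applied conditionally on $X'$, proves the theorem for $M+Y$.

To transfer it to $N$, take
$$\eta=Ct,\quad L=w,\quad\bar m=3w,\quad\lambda=C^2,\quad\lambda'=w^{-1/5}.$$
Apply Proposition \ref{prop:flow} to $A'$ with $v=\tau$. Lemma \ref{lem:det}(ii) for $M'$ gives, after rescaling, $\omega_0\sim\tau w$ and $\mu_0\sim w$. So $\mathcal E$ fails with probability $O(C^{-2})+o(1)$, and $\Gamma_4\le2\mu_0/\omega_0^3=O_\tau(w^{-2})$. By Lemma \ref{lem:global}, $\Gamma_2\le2C^2$ with probability $1-O(C^{-2})-o(1)$. Then \eqref{norms} and Markov's inequality give
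$$\P(M+Y\notin\Omega_1)\le O(C^{-2})+o(1),$$
with an absolute constant. By Proposition \ref{prop:comp}(i),
$$|\E\Phi(M+N)-\E\Phi(M+Y)|\le O(C^{-2})+O_{C,\Phi}(\zeta)+o(1)$$
for each smooth function $\Phi$ of linear statistics at scale $t$ as in that proposition. The events in (i) and (ii) can be sandwiched between such functions, at the cost of an arbitrarily small change in their thresholds. Letting $\zeta\to0$ and then $C\to\infty$ completes the proof.

\section{Proof of Theorem \ref{thm:main}: preliminary reductions}

Suppose the theorem fails for some $\eps$, and take counterexamples with $\delta\to0$. Replacing $t$ by $\max(t,\eps/(2w))$, we see that it suffices to prove, along a subsequence and for $t\ge\eps/(2w)$, that
\begin{equation}\label{goal}
\P(\sigma_k(M+N)\le t)\le\P(\sigma_k(M+N')\le(1+\eps)t)+o(1).
\end{equation}
Put $\eta_*=\max(t,1/w)=\Theta(t)$ and $\omega_*=\omega(M,1,\eta_*)\ge\max(w,\eta_*)$.

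If $\eta_*w=o(d)$, then $d\to\infty$ and Theorem \ref{thm:edel} gives \eqref{goal}. Indeed, if $tw\to\infty$ we use part (ii), and if $tw$ and $k$ are bounded we use part (i). If $tw$ is bounded and $k\to\infty$, the left side of \eqref{goal} tends to zero, by part (ii) at a slightly larger scale.

Passing to a subsequence, we may thus assume $d\ll\eta_*w$. Along a further subsequence, one of the next three lemmas applies.

\begin{lemma}[Bounded scales]\label{lem:A}
If $\omega_*=O(1)$, then \eqref{goal} holds.
\end{lemma}

\begin{lemma}[Intermediate scales]\label{lem:B}
If $\eta_*=o(\omega_*)$ and $d\ll\eta_*w$, then \eqref{goal} holds.
\end{lemma}

\begin{lemma}[Global scales]\label{lem:C}
If $\omega_*\to\infty$ and $\eta_*\gg\omega_*$, then \eqref{goal} holds.
\end{lemma}

The core is needed only in Lemma \ref{lem:A}. For the first two lemmas we smooth as follows. Given $\eta=\Theta(t)$, we may assume that $t/\eta\to c$. Take a test function $0\le\phi\le1$, equal to one on $[0,(1+\eps/3)c]$ and zero beyond $(1+2\eps/3)c$, with linear statistic $T$. Take a smooth $\Psi:\R\to[0,1]$ equal to zero below $k-1/2$ and one above $k$, and put $\Phi=\Psi(T)$. Eventually
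\begin{equation}\label{sand}
\I(\sigma_k\le t)\le\Phi\le\I(\sigma_k\le(1+\eps)t).
\end{equation}
So it is enough to show that $\E\Phi(M+N)-\E\Phi(M+N')\to0$.

\section{Treatment of bounded scales}

Here $w$ and $t$ are $\Theta(1)$, and we work at $\eta=1$. Let $p_a$ be the diagonal entries of $(MM^T+w^2)^{-1}\oplus(M^TM+w^2)^{-1}$, so that $\sum_ap_a\le2$. Put
$$U(A):=\sum_ag_a^2/p_a.$$
Then $m^2\le U$ by Cauchy--Schwarz. If $e$ is outside the $\delta'$-core, then
\begin{equation}\label{light}
\iota_e^2\le2\min(g_i,g_j)\le2(U\delta')^{1/2}.
\end{equation}
The resolvent identity and \eqref{ward} give, for any matrix $A'$,
\begin{equation}\label{Upert}
U(A+A')\le(1+\|A'\|)^4U(A).
\end{equation}

\begin{lemma}\label{lem:tight}
The variables $U(M+X)$ form a tight family, as $X$ ranges over admissible matrices and $M$ over matrices with $w=O(1)$.
\end{lemma}

\begin{proof}
For $X=G$, Lemma \ref{lem:det}(i) gives $\gamma_a\le w^2p_a$, and Proposition \ref{prop:flow}(iii) gives $\E U\ll1$.

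In general, fix constants $C,\Lambda\ge1$ and $\delta'>0$. Let $Y$ be $X$ with the entries of the $\delta'$-core replaced by independent gaussians. We compare $Y$ with $G$ using
$$F:=\chi(m/C)\,\chi\big(\Lambda^{-1}\log(1+U)\big).$$
Only positions outside the $\delta'$-core contribute. Write $F(A_y)=f_1(y)f_2(y)$ accordingly. By Lemmas \ref{lem:entry} and \ref{lem:stat}, for all $y$ we have $f_1(y)-f_1(0)\ll\iota_e|y|$, and the remainder after the quadratic Taylor polynomial of $f_1$ is $O(\iota_e^3|y|^3)$. Also $f_1$ vanishes identically unless $m\le2C+1$.

For $f_2$, put
$$v_a:=\sqrt{g_i}|R_{ja}|+\sqrt{g_j}|R_{ia}|\le2\sqrt{g_a},\qquad b_e^2:=\iota_e^2+\frac1{1+U}\sum_a\frac{g_av_a^2}{p_a}.$$
By \eqref{ward}, $\sum_eb_e^2\ll m^2+m$. If $|y|\iota_e\le1/2$, the resolvent expansion and Lemma \ref{lem:entry}(i) show that the column $R_a$ changes by a term linear in $y$, of norm at most $|y|v_a$, plus $O(y^2\iota_ev_a)$. Since $g_a^2=\|R_a\|_2^4$, we get $\partial U\ll b_e(1+U)$ and
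$$U(A_y)-U-y\,\partial U\ll(1+U)\,b_e^2(y^2+y^4).$$
Hence $f_2'(0)\ll b_e/\Lambda$. When $b_e(|y|+y^2)$ is below a small absolute constant, we also get
$$f_2(y)-f_2(0)-yf_2'(0)\ll b_e^2(y^2+y^4)\min\big(1,\Lambda^{-1}\log(2+|y|)\big).$$
For the other $y$, this bound follows from \eqref{Upert}.

By uniform integrability there is thus a function $\theta(\Lambda)$, tending to zero as $\Lambda\to\infty$, such that
$$\D_e(A)\ll\I(m\le2C+1)\big(\iota_e^3f_2(0)+\theta(\Lambda)b_e^2\big).$$
By \eqref{iota} and \eqref{light}, the sum over contributing positions is $O_C((e^{2\Lambda}\delta')^{1/4}+\theta(\Lambda))$. Choose $C$ large, then $\Lambda$ large, then $\delta'$ small. Lemma \ref{lem:repl} makes $\P(U(M+Y)\le e^{2\Lambda})$ as close to one as we wish. Finally $\E\|X-Y\|_{HS}^2\ll\delta'^{-4}$, so \eqref{Upert} transfers the bound to $X$.
\end{proof}

To prove Lemma \ref{lem:A}, compare $N$ and $N'$ using $F=\chi(m/C)\Phi$. We have $\D_e=0$ on the $\delta$-core, and elsewhere $\D_e\ll\I(m\le2C+1)\iota_e^3$, as for $f_1$ above. By \eqref{iota} and \eqref{light}, the sum over $e$ is $O_C(\min(1,(U\delta)^{1/4}))$. The matrices $Z^\theta$ are admissible and $\delta\to0$, so by Lemma \ref{lem:tight} its expectation tends to zero uniformly in $\theta$. Apply Lemma \ref{lem:repl} in both directions, and let $C\to\infty$ using the tightness of $m$.

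\section{Treatment of intermediate scales}

We prove Lemma \ref{lem:B}. Fix a large $C$, and put $\eta=C\eta_*$, $\omega=\omega(M,1,\eta)$ and $\theta=\eta/\omega$. By Lemma \ref{lem:det}(i),
$$\theta\to0,\qquad\eta\omega\ge C,\qquad\omega^{-2}\le\theta,\qquad\omega^2J_M(\omega)\ll\theta.$$
Take $L=\omega$, $\bar m=2\omega$, $\lambda=\theta^{1/3}$ and $\lambda'=\infty$. These parameters are allowed in Section \ref{sec:comp}, since $\min(\lambda,1/\eta)\le(\lambda^3/\eta)^{1/4}=L^{-1/4}$.

Apply Proposition \ref{prop:flow} with $v=1$. Here $\mu_0\sim\omega$, and $\Gamma_2\ll\theta$ by \eqref{ward}. So \eqref{norms} gives
$$\E\,\I(\mathcal E)\nu(R)^4\ll\theta/\lambda^2+\theta^2/\lambda^4\to0,$$
and $\P(M+G\notin\Omega_1)\le O(C^{-2})+o(1)$. In Proposition \ref{prop:comp}(ii) with $Y=G$ we have $\mathrm{err}\ll\theta^{1/6}\to0$. Therefore both $\E\Phi(M+N)$ and $\E\Phi(M+N')$ are within $O(C^{-2})+o(1)$ of $\E\Phi(M+G)$. Use \eqref{sand} and let $C\to\infty$.

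\section{Treatment of global scales}

We prove Lemma \ref{lem:C}. Here $t=\eta_*\to\infty$, and we work at $\eta=t$. Proposition \ref{prop:flow}(ii) gives $\E m_{M+G}(t)\ll t$. The interval $[t,(1+\eps)t]$ may lie in a gap of the spectrum, in which case singular values must be counted exactly. We find a suitable subinterval by pigeonholing.

Divide $[1,1+\eps]$ into equal consecutive closed intervals $I_{-50},\dots,I_{50}$. Let $\phi_r$ be a test function that is nonincreasing on $[0,\infty)$, equal there to one on the left of $I_r$ and to zero on its right. Let $T_r$ be its linear statistic. For $0\le r\le50$ put
$$\Delta_r:=\E(T_r-T_{-r})(M+G)\ll t^2.$$
Let $r_0$ maximize $t^{-r/10}(1+\Delta_r)$; eventually $r_0\le20$. Put
$$D:=1+\Delta_{r_0},\qquad D_r:=t^{(r-r_0+1)/10}D,\qquad a_\pm:=\E T_{\pm r_0}(M+G).$$
Fix a large $C$, and let
$$F:=\chi\Big(\frac m{Ct}\Big)\prod_{r=r_0}^{48}\chi\Big(\frac{T_r-T_{-r}}{D_r}\Big)\prod_\pm\chi\Big(\frac{8|T_{\pm r_0}-a_\pm|}D\Big).$$
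We have $\Delta_r\le t^{-1/10}D_r$. By the gaussian Poincar\'e inequality, $T_{\pm r_0}(M+G)$ has variance $O(\Delta_{r_0+1}/t^2)=o(D^2)$. So $\E F(M+G)\ge1-O(1/C)-o(1)$.

We show that the same holds for every admissible $X$. Suppose $F(A_y)\ne0$ for some $y$. By Lemma \ref{lem:entry}(ii), at $A$ we have $m\ll_Ct$ and $T_r-T_{-r}\ll D_r$ for $r_0\le r\le48$. The latter bound also holds for $r=49,50$, since then $D_r\ge t^3$.

Apply Lemma \ref{lem:local} to $T_{\pm r}$ for $r_0\le r\le48$, taking $I'$ to be the interior of the union of $I_{\pm r}$ and its two neighbours. Then $\tr P\ll D_{r+2}=t^{1/5}D_r$, and $\iota_e\ll1/t$, so
$$\sum_e\beta_e\iota_e^3\ll_Ct^{-4/5}D_r.$$
In $F$, the statistic $T_{\pm r}$ is always divided by at least $t^{-1/10}D_r\ge1$. The first factor of $F$ involves the linear statistic $tm$ divided by $Ct^2$, and $\sum_e\iota_e^3\ll_Ct$. By the chain rule and Lemma \ref{lem:stat},
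$$\sum_e\sup_{|y|\le c/\iota_e}|\partial^3F(A_y)|\ll_Ct^{-7/10}.$$
For $|y|>c/\iota_e\gg t$, the remainder after the quadratic Taylor polynomial is $O(\iota_e^4y^4)$. By \eqref{iota}, $\sum_e\iota_e^4\ll_C1$, so these $y$ contribute $o(1)$ by uniform integrability. Lemma \ref{lem:repl} gives $\E F(M+X)\ge1-O(1/C)-o(1)$.

Letting $C\to\infty$, we conclude that $|T_{\pm r_0}(M+X)-a_\pm|\le D/4$ with high probability, for every admissible $X$. Put $k_0:=\lfloor a_-+D/4\rfloor$. Since $a_+-a_-=D-1$ and $D\ge1$, we have $a_+-D/4\ge k_0-1/2$. Counting functions are integers, so with high probability
$$\N_{M+N}(t)\le k_0\le\N_{M+N'}((1+\eps)t).$$
If $k>k_0$, the left side of \eqref{goal} tends to zero. If $k\le k_0$, the probability on its right side tends to one. This proves Lemma \ref{lem:C}, and with it Theorem \ref{thm:main}.

\end{document}
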